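\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\AS}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\CR}{\mathcal{C}}
\newcommand{\BB}{\mathfrak{B}}
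\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[Equidistribution for torsors over global function fields]{Equidistribution for torsors under finite commutative group schemes over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count torsors under an arbitrary finite commutative group scheme over a global function field, ordered by conductor and subject to local conditions. The group scheme may be wild, non-constant or non-reduced. The asymptotic formula needs no averaging, its error term saves an explicit power, and its leading constant is the Tamagawa volume of a Brauer--Manin set. This extends and sharpens a theorem of He on constant groups. The proof combines harmonic analysis with a study of the jets of the Cartier dual.
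\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Malle's conjecture \cite{Malle} predicts how many extensions of a number field have a given Galois group $G$ and bounded discriminant, and Bhargava's heuristics \cite{Bhargava} predict how they behave at given places. Loughran and Santens \cite{LS} have recast both questions, including the leading constant, in terms of rational points of the stack $BG$. Over a global function field, He \cite[Thm.~1.3]{He} recently treated finite abelian groups $G$, of order possibly divisible by the characteristic. That theorem gives the main term of a weighted average of the number of $G$-extensions of given conductor, with finitely many local conditions.

In this paper we solve the problem for every finite commutative group \emph{scheme}, remove the average, and give an error term. Let $k$ be a global function field of characteristic $p$ with constant field $\F_q$. Let $G\neq0$ be a finite commutative group scheme over $k$, and let $H$ be its Cartier dual. We count elements of the flat cohomology group $H^1(k,G)$. Thus $G$ may be any finite Galois module, or $\alpha_p$, or the $p^n$-torsion of an abelian variety.

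The exponent of growth comes from the following construction. Fix $t\in k\setminus k^p$. For a finite $k$-scheme $X=\Spec R$, let $X'\subseteq X$ be the closed subscheme cut out by all the elements $g_i$ which occur in some relation
\begin{equation}\label{eq:relation}
g_0^p+tg_1^p+\dots+t^{p-1}g_{p-1}^p=0,\qquad g_0,\dots,g_{p-1}\in R.
\end{equation}
Put $X_0=X$ and $X_{i+1}=X_i'$. By Lemma~\ref{lem:root}, the $H_i$ are subgroup schemes of $H$, and there is a least $e\ge0$ such that $H_e$ is \'etale. With $r_i=\dim\Lie H_i$, we set
\begin{equation}\label{eq:exponents}
\lambda=(p-1)\sum_{i=0}^{e-1}\frac{r_i}{p^{i+1}},\qquad a=\lambda+\frac1{p^e},\qquad \theta=\lambda+\frac{1}{p^e+1}.
\end{equation}

To define the conductor, choose a finite flat model of $G$ away from a finite, possibly empty, set of places $S_0$. Local duality gives a perfect pairing $\langle\cdot,\cdot\rangle\colon H^1(k_v,G)\times H^1(k_v,H)\to S^1$. For $v\notin S_0$ and $\chi\in H^1(k_v,G)$, let $\ff_v(\chi)$ be the least $j\ge0$ such that $\chi$ is orthogonal to
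\begin{equation}\label{eq:V}
V_{v,j}=\ker\bigl(H^1(\OO_v,H)\to H^1(\OO_v/\mm_v^j,H)\bigr).
\end{equation}
For $H=\mu_n$ this is the image of the $j$-th unit group, so for constant $G$ we recover the conductor exponent of class field theory. At $v\in S_0$ we allow any \emph{admissible} function $\ff_v\colon H^1(k_v,G)\to\Z_{\ge0}$. This means that $\ff_v$ is invariant under an open subgroup and that $\{\ff_v\le j\}$ has Haar measure $O(q_v^{\lambda j})$. The natural analogue of \eqref{eq:V} is always admissible, by Lemma~\ref{lem:admissible}. Put $\Phi_v=q_v^{\ff_v}$ and $\Phi=\prod_v\Phi_v$. For $W\subseteq\prod_vH^1(k_v,G)$ we study
\[
N(k,G,W,q^M)=\#\{\chi\in H^1(k,G):(\chi_v)_v\in W,\ \Phi(\chi)=q^M\}.
\]
We call $W$ \emph{elementary} if $W=\prod_vW_v$, where each $W_v$ is invariant under an open subgroup and $W_v=H^1(k_v,G)$ for almost all $v$. If $G$ is \'etale then $H^1(k_v,G)$ is discrete, and the first condition is automatic. Here is the simplest form of our result.

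\begin{theorem}\label{thm:easy}
There are integers $b,\gamma\ge1$, depending only on $k$ and $G$, with the following property. Let $W$ be elementary, and let $M$ run through a residue class modulo $\gamma$. Then either $N(k,G,W,q^M)=0$ for all such $M$, or there is a constant $c>0$ such that
\[
N(k,G,W,q^M)\sim c\,M^{b-1}q^{aM}.
\]
\end{theorem}

We now describe $b$, $\gamma$ and $c$. In \S\ref{sec:jetschemes} we recall the jet scheme $J_j(H)$. It is an algebraic group over $k$, and for almost all $v$ the $\F_v$-points of its reduction form the group $H(\OO_v/\mm_v^j)$. Let $d_j$ be its dimension, and put
\[
\CR=\{j\ge1:1+d_j=aj\}.
\]
We will show that $\max\CR=p^e$. Let $\rho_j$ be the permutation character of $\Gamma_k$ on the geometric components of $J_j(H)$, minus the trivial character if $j=1$. Let $b_j$ be the multiplicity of the trivial character in $\rho_j$. Using Artin $L$-functions, put
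\[
b=\sum_{j\in\CR}b_j,\qquad L(s)=\prod_{j\in\CR}L(\rho_j,s)=\prod_vL_v(s),\qquad L^*(1)=\lim_{s\to1}(s-1)^bL(s).
\]
In \S\ref{sec:measure} we use gauge forms to define Haar measures $\mu_v$ on $H^1(k_v,G)$. For \'etale $G$, each point has mass $1/|G(k_v)|$. The Tamagawa measure on $\prod_vH^1(k_v,G)$ is
\[
\tau=L^*(1)\prod_vL_v(1)^{-1}\tau_v,\qquad\text{where }\tau_v=\Phi_v^{-a}\mu_v.
\]
For a pair $\beta=(x,z)$, where $x\in H^1(k,H)$ and $z$ is a complex root of unity, let
\[
\psi_{\beta,v}(\chi)=\langle\chi,x_v\rangle\, z^{\ff_v(\chi)\deg v},\qquad\chi\in H^1(k_v,G).
\]
Let $\BB$ be the group of pairs $\beta$ such that, for almost all $v$, we have $\psi_{\beta,v}(\chi)=1$ whenever $\ff_v(\chi)\in\CR\cup\{0\}$. This group is finite, and we let $\gamma$ be the order of its image under $(x,z)\mapsto z$. For $\beta\in\BB$, the function $\psi_\beta=\prod_v\psi_{\beta,v}$ is defined $\tau$-almost everywhere. Let $\Omega_M$ be the set where $\psi_\beta=z^M$ for all $\beta=(x,z)\in\BB$. It depends only on $M$ modulo $\gamma$.

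\begin{theorem}\label{thm:main}
Let $k$ be a global function field, let $G\ne0$ be a finite commutative group scheme over $k$, and let $W$ be elementary. There are periodic functions $c_0,\dots,c_{b-1}$ on $\Z$ such that, for all $\varepsilon>0$,
\[
N(k,G,W,q^M)=q^{aM}\sum_{i=0}^{b-1}c_i(M)M^i+O\bigl(q^{(\theta+\varepsilon)M}\bigr).
\]
The leading coefficient $c_{b-1}(M)$ equals
\begin{equation}\label{eq:constant}
c(k,G,W,M):=\frac{(\log q)^b}{(b-1)!}\,\frac{|G(k)|}{|H(k)|}\,\Bigl(\prod_{j\in\CR}j^{-b_j}\Bigr)\,|\BB|\;\tau(W\cap\Omega_M).
\end{equation}
\end{theorem}

For every $k$ there is a $G$ for which the exponent $\theta$ cannot be lowered; see Example~\ref{ex:sharp}. If we give up the error term, we can impose conditions at all places at once.

\begin{theorem}\label{thm:ED}
Suppose that $W\subseteq\prod_vH^1(k_v,G)$ satisfies one of the following.
\begin{enumerate}
\item The boundary of $W$ in the product topology has $\tau$-measure zero.
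\item $W=\prod_vW_v$, where each $W_v$ is invariant under an open subgroup, and $W_v$ is invariant under $H^1(\OO_v,G)$ for almost all $v$.
\end{enumerate}
Then $N(k,G,W,q^M)=\bigl(c(k,G,W,M)+o(1)\bigr)M^{b-1}q^{aM}$ as $M\to\infty$.
\end{theorem}

For Galois modules the invariants have a closed form.

\begin{corollary}\label{cor:etale}
Let $G$ be \'etale, and write the $p$-primary part of $G(k^s)$ as $\prod_{l\ge1}\Z/p^{e_l}$ with $e_1\ge e_2\ge\dots\ge0$. Let $\nu$ be the number of $\Gamma_k$-orbits on $H(k^s)$. Then $e=e_1$, the set $\CR$ consists of the multiples of $p^{e_2}$ in $[1,p^{e_1}]$, and
\[
a=p^{-e_1}+\sum_l(1-p^{-e_l}),\qquad
b=\begin{cases}p^{e_1}\nu-1,&\text{if }e_2=0,\\ p^{e_1-e_2}\nu,&\text{otherwise.}\end{cases}
\]
If $G$ is constant and $\Phi$ is the usual conductor, then Theorems~\ref{thm:main} and~\ref{thm:ED} also hold, with the same leading coefficient, for the number of surjective homomorphisms $\Gamma_k\to G$.
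\end{corollary}

\begin{remark}\label{rem:average}
Let $\Sha^1_\omega(H)$ be the group of classes in $H^1(k,H)$ which vanish at almost all places. By Lemma~\ref{lem:B}, it is the kernel of the map $(x,z)\mapsto z$ on $\BB$. Hence, up to a null set, the sets $W\cap\Omega_M$ for $M$ modulo $\gamma$ partition the set $W^{\Sha}$ of points of $W$ orthogonal to $\Sha^1_\omega(H)$. Averaging over $M$ therefore replaces $|\BB|\,\tau(W\cap\Omega_M)$ in \eqref{eq:constant} by $|\Sha^1_\omega(H)|\,\tau(W^{\Sha})$. This is the shape predicted for tame $G$ in \cite[Conj.~9.1]{LS}.

For constant $G$ we have $\Sha^1_\omega(H)=0$, and the average is the constant calculated in \cite[\S5]{He}. For tame $G$, however, $\gamma$ can exceed the length of the average used there. If $G=\Z/2$ and $p$ is odd, that length is $1$, whereas $\gamma=2$: by Riemann--Hurwitz, every conductor has even degree.
\end{remark}

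\subsection{Outline of the proof}
Poisson summation writes the generating series as a finite sum of Euler products, indexed by $H$-torsors $X$. For constant $G$, the Euler factors are computed in \cite{He} from the structure of the higher unit groups. Our substitute is that, for any $G$, the factor at almost every $v$ is
\[
(1-q_v^{-s})\sum_{j\ge0}\#X(\OO_v/\mm_v^j)\,q_v^{-js}.
\]
So we must count points of non-reduced schemes modulo $\mm_v^j$, uniformly in $v$ and $j$. Because $k$ is imperfect, the answer cannot be read off from $X_{\bar k}$. In \S\ref{sec:jets} we prove an exact recursion, which relates $X$ modulo $\mm_v^{pj}$ to $X'$ modulo $\mm_v^j$. This settles the case $p^e\mid j$. We bound the other terms by letting points of the curve collide. The upshot is that $j=p^e$ always contributes to the rightmost pole, and that this term detects whether $X$ has $k_v$-points.

We estimate the Euler factors in \S\ref{sec:local}. In \S\ref{sec:global} we prove the Poisson formula, with its exact constant, and locate the poles. Theorems~\ref{thm:easy} and~\ref{thm:main} are proved in \S\ref{sec:constant}, and the remaining statements in \S\ref{sec:ED}.

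\subsection{Existing results}
Abelian extensions of degree prime to the characteristic were counted by discriminant by Wright \cite{Wright}, and Wood \cite{Wood} studied the conductor with local conditions. Lagemann \cite{Lag12,Lag15} counted abelian $p$-extensions in characteristic $p$ by conductor; see \cite{Gundlach} for a correction to the second paper. Other heights on constant abelian $p$-groups are treated by Potthast \cite{Potthast}, Darda and Yasuda \cite{DYwild}, and Gundlach \cite{Gundlach}. Non-constant commutative groups were handled by Alberts and O'Dorney \cite{AO} over number fields, and by Darda and Yasuda \cite{DYtame} in the tame \'etale case over global fields. Santens \cite{Santens} expresses leading constants for tame groups over $\F_q(T)$, with $q$ large, through Tamagawa volumes and the Brauer--Manin pairing. As far as we know, general wild Galois modules and general non-reduced group schemes have not been treated before.

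The harmonic analysis follows Frei, Loughran and Newton \cite{FLN} and \cite{He}, and its combination with Poitou--Tate duality follows \cite{AO,DYtame}. The subscheme $X'$ is a variant of the Frobenius root of an ideal \cite{BMS}. Reading off a threshold from dimensions of jet schemes is an idea of Musta\c{t}\u{a} \cite{Mustata}.

\subsection{Notations and conventions}
We write $k^s\subseteq\bar k$ for a separable and an algebraic closure of $k$, and $\Gamma_k$ for the absolute Galois group. Its action on constants gives $\deg\colon\Gamma_k\to\widehat\Z$. A place $v$ has completion $k_v$, valuation ring $\OO_v$, maximal ideal $\mm_v$, and residue field $\F_v$ of order $q_v=q^{\deg v}$. The adele ring is $\AS$. Cohomology is fppf cohomology, and ``almost all'' means all but finitely many.

The letter $U$ denotes a sufficiently small affine open subset of the smooth curve with function field $k$. Two models over $U$ of a $k$-scheme of finite type agree at almost all $v$, so we often omit the model from the notation. For a finite $k$-scheme $X$ we put
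\[
n_{v,j}(X)=\#X(\OO_v/\mm_v^j)\quad(j\ge1),\qquad n_{v,0}(X)=1.
\]
We abbreviate $P=p^e$. Implied constants may depend on $k$, $G$, $\Phi$, $W$, $\varepsilon$ and the torsor under consideration.

\section{Jets of finite group schemes over global function fields}\label{sec:jets}
In this section $H$ is any finite commutative group scheme over $k$, with invariants as in \eqref{eq:exponents}, and $X$ is an $H$-torsor.

\subsection{Frobenius roots}
Write $X=\Spec R$. Since $k=\bigoplus_{i<p}t^ik^p$, the Frobenius twist $X^{(p)}$ has coordinate ring $R^{(p)}=\bigoplus_{i<p}t^i\otimes R$. The relative Frobenius $F\colon X\to X^{(p)}$ is given by $F^*(\sum t^i\otimes g_i)=\sum t^ig_i^p$. Let $Z_X$ be the scheme-theoretic image of $F$. Its ideal consists of the relations \eqref{eq:relation}. So, for an affine $k$-scheme $T$,
\begin{equation}\label{eq:functor}
T\to X\text{ factors through }X'\iff T^{(p)}\to X^{(p)}\text{ factors through }Z_X.
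\end{equation}
In particular $X'$ does not depend on $t$.

The scheme $Z_H$ is a subgroup of $H^{(p)}$, the scheme $Z_X$ is a $Z_H$-torsor, and $X\to Z_X$ is finite locally free of degree $p^{r_0}$. Indeed, we may check this over $\bar k$. There $X\cong H$, and $H\to Z_H$ is the quotient by the Frobenius kernel, which has order $p^{r_0}$.

\begin{lemma}\label{lem:root}
\leavevmode
\begin{enumerate}
\item $H'$ is a subgroup scheme of $H$, and $X'$ is either empty or an $H'$-torsor.
\item $X'(k_v)=X(k_v)$ for every place $v$.
\item If $H$ is not \'etale, then $H'\ne H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:functor}, $X'(T)$ is the preimage of $Z_X(T^{(p)})$ under $X(T)\to X^{(p)}(T^{(p)})$, and likewise for $H$. This map is equivariant for the homomorphism $H(T)\to H^{(p)}(T^{(p)})$. Hence $H'(T)$ is a subgroup of $H(T)$, and it acts simply transitively on $X'(T)$ if the latter is non-empty. A non-empty $k$-scheme is faithfully flat, so (1) follows. Part (2) holds because $1,t,\dots,t^{p-1}$ are linearly independent over $k_v^p$. For (3), the order of $H'$ is at most the order $|H|/p^{r_0}$ of $Z_H$.
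\end{proof}

\subsection{Counting points}
\begin{proposition}\label{prop:recursion}
For almost all $v$, we have for all $j\ge1$
\[
n_{v,pj}(X)=q_v^{r_0(p-1)j}\,n_{v,j}(X').
\]
\end{proposition}
\begin{proof}
Put $r=r_0$ and $U=\Spec\Lambda$, and now let $R$ denote the coordinate ring of a finite flat model of $X$. After shrinking $U$, we may assume that $t\colon U\to\mathbb A^1$ is \'etale, that $R$ is locally free of rank $p^r$ over $R_0=F^*(R^{(p)})$, and that $\Omega^1_{R/\Lambda}$ is locally free of rank $r$. Then $\Lambda=\bigoplus_{i<p}t^i\Lambda^p$, and the relations \eqref{eq:relation} in $R$ define a model of $X'$.

Let $v\in U$ and $Q=\OO_v/\mm_v^{pj}$. The $p$-th power map $\OO_v/\mm_v^j\to Q$ is an injective ring homomorphism, and $Q$ is free over its image with basis $1,t,\dots,t^{p-1}$. A point $y\in X(\OO_v/\mm_v^j)$ thus gives a homomorphism
\[
y^{(p)}\colon R^{(p)}\to Q,\qquad \sum t^i\otimes g_i\mapsto\sum t^iy(g_i)^p,
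\]
which factors through $R_0$ if and only if $y$ lies in $X'$. A point $x\in X(Q)$ lifts $y$ if and only if $x(g)^p=y(g)^p$ for all $g\in R$, that is, $x\circ F^*=y^{(p)}$. So $y$ has no lift unless it lies in $X'$. If it does, its lifts are the $Q$-points of the algebra $E=R\otimes_{R_0}Q$, which is free of rank $p^r$ over $Q$.

In $E$ we have $g^p=y(g)^p$ for all $g\in R$. Hence $E/\mm_vE$ is a local ring with residue field $\F_v$. It is a quotient of $R\otimes_\Lambda\F_v$, so its embedding dimension is at most $r$. By Nakayama's lemma, $E$ is generated over $Q$ by $r$ elements $h_1,\dots,h_r\in R$. The resulting surjection
\[
Q[T_1,\dots,T_r]/\bigl(T_1^p-y(h_1)^p,\dots,T_r^p-y(h_r)^p\bigr)\to E
\]
is an isomorphism, as both sides are free of rank $p^r$. The $Q$-points of the left side are the tuples with $T_l\equiv y(h_l)\bmod\mm_v^j$ for all $l$, and there are $q_v^{r(p-1)j}$ of them.
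\end{proof}

Apply the proposition to $X_0,\dots,X_{e-1}$ in turn; it holds trivially for those which are empty. As $X_e$ is \'etale, we obtain, for almost all $v$ and all $j\ge1$,
\begin{equation}\label{eq:exact}
n_{v,Pj}(X)=q_v^{\lambda Pj}\,\#X_e(\F_v).
\end{equation}
For $j\ge1$, the lifts modulo $\mm_v^{j+1}$ of a point modulo $\mm_v^j$, if there are any, form a torsor under a tangent space. So $n_{v,j+1}(H)\le q_v^{r_0}n_{v,j}(H)$ for almost all $v$. Together with \eqref{eq:exact} and $n_{v,1}(H)\le|H|$, this gives, for almost all $v$ and all $j$,
\begin{equation}\label{eq:uniform}
n_{v,j}(H)\le|H|\,q_v^{\lambda j+r_0P}.
\end{equation}
The same rate of growth holds at every place and for every model.

\begin{lemma}\label{lem:growth}
Fix a place $v$ and an affine $\OO_v$-scheme $\HH$ of finite type with generic fibre $H_{k_v}$. Then $\#\HH(\OO_v/\mm_v^j)\ll_{\HH}q_v^{\lambda j}$.
\end{lemma}
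\begin{proof}
We first show that, for $0\le j'\le j$, the fibres of $\HH(\OO_v/\mm_v^j)\to\HH(\OO_v/\mm_v^{j'})$ have $O(q_v^{r_0(j-j')})$ elements. We may assume that $j$ is large. Embed $\HH$ in $\mathbb A^n$. At each of the finitely many points of $\HH(\OO_v)$, the tangent space of $H_{k_v}$ has dimension $r_0$. So $r_0$ of the coordinates and $n-r_0$ of the defining polynomials form an analytic chart there, which is bi-Lipschitz on a small ball. By compactness, for large $j$ every solution $x\in\OO_v^n$ of the equations modulo $\mm_v^j$ lies in one of these balls. Within the ball, the chosen $r_0$ coordinates modulo $\mm_v^j$ determine $x$ modulo $\mm_v^{j-O(1)}$. The claim follows.

We now induct on $e$. If $e=0$, take $j'=0$. Otherwise, choose finitely many relations \eqref{eq:relation} whose terms $g_i$ generate the ideal of $H'$. After multiplying the $g_i$ by a power of a uniformiser, we may assume that they are functions on $\HH$ and that the relations hold on $\HH$. They cut out a closed subscheme $\HH'$ with generic fibre $H'_{k_v}$.

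As $1,t,\dots,t^{p-1}$ is a basis of $k_v$ over the complete field $k_v^p$, we have $|\sum t^iy_i^p|_v\gg\max_i|y_i|_v^p$ for $y_i\in k_v$. So reduction maps $\HH(\OO_v/\mm_v^j)$ into $\HH'(\OO_v/\mm_v^{j'})$ for some $j'=j/p+O(1)$. The lemma follows from the claim and the identity $\lambda(H)=r_0(1-1/p)+\lambda(H')/p$.
\end{proof}

\subsection{Jet schemes}\label{sec:jetschemes}
Let $Y$ be a finite $k$-scheme with a model over $U$, and let $\Delta\subseteq U\times_{\F_q}U$ be the diagonal. Pull $Y$ back to the divisor $j\Delta$ along the second projection, and take the Weil restriction along the first; compare \cite[\S2.1]{Rossler}. The result is an affine $U$-scheme of finite type, whose set of $\F_v$-points is $Y(\OO_v/\mm_v^j)$. We write $J_j(Y)$ for its generic fibre. Thus $J_1(Y)=Y$, and
\[
J_j(Y)(\bar k)=Y\bigl(\bar k[\pi]/\pi^j\bigr),
\]
where $k$ maps to $\bar k[\pi]/\pi^j$ by Taylor expansion, so that $t\mapsto t+\pi$.

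Since $J_j$ commutes with products, $J_j(H)$ is a group scheme and $J_j(X)$ is empty or a torsor under it. Let $\Pi_j(X)$ be the finite \'etale $k$-scheme of connected components of $J_j(X)$. The fibres of $J_j(X)\to\Pi_j(X)$ are geometrically irreducible of dimension $d_j$, and this property spreads out. For fixed $j$ and almost all $v$, the Lang--Weil estimate therefore gives
\begin{equation}\label{eq:LW}
n_{v,j}(X)=q_v^{d_j}\bigl(\#\Pi_j(X)(\F_v)+O_j(q_v^{-1/2})\bigr).
\end{equation}

A point $0\in Y(k)$ gives a rational point of $J_j(Y)$. We write $\dim_0J_j(Y)$ for the local dimension there.

\begin{lemma}\label{lem:collision}
For all $m,j\ge1$ we have $m\dim_0J_j(Y)\le\dim_0J_{mj}(Y)$.
\end{lemma}
\begin{proof}
Extend $0$ to a section over $U$. Let $\Delta_l\subseteq U^m\times U$ be the graph of the $l$-th projection $U^m\to U$. The divisor $j(\Delta_1+\dots+\Delta_m)$ is finite locally free over $U^m$. Pull $Y$ back to this divisor from the last factor, and take the Weil restriction to $U^m$. We obtain a $U^m$-scheme of finite type with a section. By Chevalley's theorem \cite[13.1.3]{EGA}, the local dimension of the fibres along this section is upper semicontinuous on the irreducible scheme $U^m$.

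Over the generic point the graphs are disjoint, so the fibre is a product of $m$ base changes of $J_j(Y)$. Over the generic point of the small diagonal, the fibre is $J_{mj}(Y)$.
\end{proof}

\begin{proposition}\label{prop:dimension}
For all $j\ge1$ we have $d_j\le\lambda j$ and $1+d_j\le aj$. Both are equalities for $j=P$. In particular $a\ge1$ and $\max\CR=P$.
\end{proposition}
\begin{proof}
Comparing \eqref{eq:exact} with \eqref{eq:LW} for $X=H$ gives $d_P=\lambda P=aP-1$. If $e=0$, then $d_j=0$ and $a=1$, and the inequalities are clear. So assume $e\ge1$.

Let $Y\subseteq H$ be a closed subscheme containing $0$. Suppose that, for each $i<e$, the tangent spaces of $Y\cap H_i$ at its $\bar k$-points have dimension at most $s_i$. The elements $(t+\pi)^l$ with $0\le l<p$ form a basis of $\bar k[[\pi]]$ over its subring of $p$-th powers. So the relations \eqref{eq:relation} show that truncation maps
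\[
J_{pm}(Y\cap H_i)(\bar k)\longrightarrow J_m(Y\cap H_{i+1})(\bar k)\qquad(m\ge1).
\]
This truncation is a composite of $(p-1)m$ one-step truncations, whose non-empty fibres are torsors under tangent spaces. Its fibres therefore have dimension at most $s_i(p-1)m$. As $Y\cap H_e$ is \'etale, we get $\dim J_{Pj}(Y)\le(p-1)j\sum_{i<e}s_ip^{e-1-i}$. Lemma~\ref{lem:collision} with $m=P$ now gives
\begin{equation}\label{eq:dimY}
\dim_0J_j(Y)\le j\,(p-1)\sum_{i<e}s_ip^{-i-1}.
\end{equation}
Taking $Y=H$ and $s_i=r_i$ proves $d_j\le\lambda j$.

Next, let $H^0$ be the identity component. Choose a function $g$ on $H^0$ which vanishes at $0$ and whose differential is non-zero on $\Lie H_{e-1}$. Let $Y\subseteq H^0$ be its zero scheme. Since $\Lie H_{e-1}\subseteq\Lie H_i$ for $i<e$, we may take $s_i=r_i-1$. Then \eqref{eq:dimY} reads
\[
\dim_0J_j(Y)\le(\lambda-1+p^{-e})j=(a-1)j.
\]
On $J_j(H^0)(\bar k)$, the function $g$ takes values in $\pi\bar k[\pi]/\pi^j$. Hence $J_j(Y)$ is cut out, as a set, by $j-1$ equations in the open subgroup $J_j(H^0)$ of $J_j(H)$. Therefore $d_j\le(a-1)j+(j-1)=aj-1$.

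The case $j=1$ gives $a\ge1$. Finally, if $j>P$ then $1+d_j\le1+\lambda j<aj$.
\end{proof}

\begin{lemma}\label{lem:Sha}
We have $\#\Pi_P(X)(\F_v)=\#X(k_v)$ for almost all $v$. Moreover, $\Sha^1_\omega(H)$ is finite.
\end{lemma}
\begin{proof}
By \eqref{eq:exact} and \eqref{eq:LW}, the integers $\#\Pi_P(X)(\F_v)$ and $\#X_e(\F_v)$ differ by $O(q_v^{-1/2})$. They are thus equal for almost all $v$. By Hensel's lemma and Lemma~\ref{lem:root}(2), we have $\#X_e(\F_v)=\#X_e(k_v)=\#X(k_v)$ for almost all $v$.

If the class of $X$ lies in $\Sha^1_\omega(H)$, then $X_e$ is an $H_e$-torsor which induces $X$ and is trivial at almost all places. By Chebotarev's theorem, $X_e$ becomes trivial over the splitting field of the \'etale group $H_e$. There are only finitely many such torsors.
\end{proof}

\section{Conductors and local Fourier transforms}\label{sec:local}
\subsection{Local duality}
Let $N$ be $G$ or $H$, with Cartier dual $N^\vee$. We use B\'egueri's resolution \cite[Prop.~2.2.1]{Begueri}
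\[
0\to N\to A_N\xrightarrow{\ \phi\ }B_N\to0.
\]
Here $A_N$ is the unit group of the algebra $\OO(N^\vee)$, an open subscheme of an affine space. The groups $A_N$ and $B_N$ are smooth, affine and commutative with connected fibres, and the sequence is defined over $\OO_v$ for $v\notin S_0$. For a local ring $R$ we have $H^1(R,A_N)=\Pic(N^\vee_R)=0$. So the connecting map $\partial$ identifies
\begin{equation}\label{eq:H1}
H^1(R,N)=B_N(R)/\phi A_N(R).
\end{equation}
By Lang's theorem, $\#A_N(\F_v)=\#B_N(\F_v)$ for $v\notin S_0$.

The standard topology on $H^1(k_v,N)$ is the quotient topology in \eqref{eq:H1}; see \cite[\S4]{CesTop}. It is Hausdorff and second countable, and has a basis of cosets of compact open subgroups. The cup product makes $H^1(k_v,G)$ and $H^1(k_v,H)$ Pontryagin dual \cite[III.6.10]{Milne}. For $v\notin S_0$, the groups $H^1(\OO_v,G)$ and $H^1(\OO_v,H)$ are compact open subgroups and exact annihilators of each other \cite[III.7.2]{Milne}.

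\begin{lemma}\label{lem:index}
Let $v\notin S_0$. The groups $V_{v,j}$ form a basis of open neighbourhoods of $0$, and $[V_{v,0}:V_{v,j}]=n_{v,j}(H)$. The function $\ff_v$ is admissible and invariant under $H^1(\OO_v,G)$.
\end{lemma}
\begin{proof}
By smoothness, reduction modulo $\mm_v^j$ is surjective on $A_H$ and on $B_H$. So \eqref{eq:H1} shows that $V_{v,j}$ is the image of the $j$-th congruence subgroup of $B_H(\OO_v)$, and that $V_{v,0}/V_{v,j}=H^1(\OO_v/\mm_v^j,H)$. The groups $A_H(\OO_v/\mm_v^j)$ and $B_H(\OO_v/\mm_v^j)$ have the same order. Hence so do the kernel and cokernel of $\phi$ on them, which gives the index.

By duality, $\{\ff_v\le j\}=V_{v,j}^\perp$ is a group containing $H^1(\OO_v,G)$ with index $n_{v,j}(H)$. Now apply Lemma~\ref{lem:growth}.
\end{proof}

The description of $V_{v,j}$ in this proof makes sense without a model of $G$. It provides a conductor at the places of $S_0$.

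\begin{lemma}\label{lem:admissible}
Let $v$ be any place. Embed $B_H$ as a closed subscheme of an affine space, with the identity at the origin, and let $B(j)=\{y\in B_H(k_v):\|y\|_v\le q_v^{-j}\}$. Then the function $\chi\mapsto\min\{j\ge0:\chi\perp\partial B(j)\}$ is admissible.
\end{lemma}
\begin{proof}
The function is invariant under the annihilator of the compact set $\partial B(0)$. This annihilator is open because $H^1(k_v,G)$ has finite exponent.

Let $n=\dim B_H$. There is a $j_0$ such that, for $j\ge j_0$, the set $B(j)$ is a compact open subgroup of measure $\asymp q_v^{-nj}$. As $\phi$ is finite, $A(j)=\phi^{-1}B(j)$ is a compact open subgroup of $A_H(k_v)\subseteq k_v^n$. The coordinates of $\phi$ generate the ideal of $H$ in $A_H$. So a fixed set of equations for $H$ in $\mathbb A^n$ takes values $O(q_v^{-j})$ on $A(j)$. After rescaling coordinates and equations, Lemma~\ref{lem:growth} shows that $A(j)$ has measure $O(q_v^{(\lambda-n)j})$. Therefore
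\[
[\partial B(j_0):\partial B(j)]=\frac{[B(j_0):B(j)]}{[A(j_0):A(j)]}\ll q_v^{\lambda j},
\]
and we conclude by taking annihilators.
\end{proof}

\subsection{Local measures}\label{sec:measure}
Write $A=A_G$ and $B=B_G$. Choose non-zero invariant forms $\omega_A,\omega_B$ of top degree over $k$. Give the closed subgroup $\phi A(k_v)\subseteq B(k_v)$ the push-forward of the measure $|\omega_A|_v$. We define $\mu_v$ to be the quotient of $|\omega_B|_v$ by this measure, using \eqref{eq:H1}. For almost all $v$,
\[
\mu_v\bigl(H^1(\OO_v,G)\bigr)=\#B(\F_v)/\#A(\F_v)=1.
\]
So $\mu=\prod_v\mu_v$ is a Haar measure on the restricted product $H^1(\AS,G)$ of the groups $H^1(k_v,G)$ with respect to the $H^1(\OO_v,G)$. By the product formula, $\mu$ and $\tau$ do not depend on the forms. If $G$ is \'etale we take $\omega_A=\phi^*\omega_B$, and then $\mu_v$ gives each point mass $1/|G(k_v)|$.

\subsection{Calculation of local Fourier transforms}
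Let $W$ be elementary, and let $x\in H^1(k,H)$ be the class of a torsor $X$. By admissibility, the integral
\[
\widehat f_v(x;s)=\int_{W_v}\langle\chi,x_v\rangle\,\Phi_v(\chi)^{-s}\,d\mu_v(\chi)
\]
converges absolutely and is holomorphic for $\Real s>\lambda$. Let $\rho_{x,j}$ be the permutation character of $\Gamma_k$ on $\Pi_j(X)(k^s)$, minus the trivial character if $j=1$. Thus $\rho_{0,j}=\rho_j$.

\begin{proposition}\label{prop:localFT}
Let $0<\varepsilon<1$. The following hold for almost all $v$, uniformly for $\Real s\ge\theta+\varepsilon$.
\begin{enumerate}
\item For $j\in\CR$ we have
\[
\int_{\ff_v=j}\langle\chi,x_v\rangle\,d\mu_v=q_v^{aj-1}\bigl(\rho_{x,j}(\Frob_v)+O(q_v^{-1/2})\bigr),
\]
and the error term vanishes if $j=1$.
\item $\displaystyle\int_{\ff_v\notin\CR\cup\{0\}}|\Phi_v^{-s}|\,d\mu_v\ll q_v^{-1-\varepsilon}$.
\item $\displaystyle\widehat f_v(x;s)=\bigl(1+O(q_v^{-1-\varepsilon})\bigr)\prod_{j\in\CR}L_v\bigl(\rho_{x,j},1+j(s-a)\bigr)$.
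\end{enumerate}
\end{proposition}
\begin{proof}
For almost all $v$, the torsor $X$ extends over $\OO_v$, and $V_{v,j}^\perp$ has measure $n_{v,j}(H)$ for all $j$. The character $\langle\cdot,x_v\rangle$ is trivial on $V_{v,j}^\perp$ if and only if $X$ is trivial over $\OO_v/\mm_v^j$. In that case $n_{v,j}(X)=n_{v,j}(H)$, and otherwise $n_{v,j}(X)=0$. By orthogonality,
\begin{equation}\label{eq:FT}
\int_{\ff_v\le j}\langle\chi,x_v\rangle\,d\mu_v=n_{v,j}(X)\qquad(j\ge0).
\end{equation}

So the integral in (1) is $n_{v,j}(X)-n_{v,j-1}(X)$. If $j=1$, then $a=1$, and the integral is $\#X(\F_v)-1=\rho_{x,1}(\Frob_v)$. If $j\ge2$, then Proposition~\ref{prop:dimension} gives $d_{j-1}\le a(j-1)-1\le d_j-1$, and (1) follows from \eqref{eq:LW}.

The integral in (2) is at most $\sum_{j\notin\CR\cup\{0\}}n_{v,j}(H)q_v^{-j(\theta+\varepsilon)}$. By \eqref{eq:uniform}, the terms with $j\ge(r_0P+2)(P+1)$ contribute $O(q_v^{-2})$. For the finitely many other terms, it suffices by \eqref{eq:LW} to show that $d_j-\theta j\le-1$. If $j>P$, then
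\[
d_j-\theta j\le(\lambda-\theta)j=-\frac{j}{P+1}\le-1.
\]
If $j<P$, then $aj-1-d_j$ is a positive element of $P^{-1}\Z$. Since $a-\theta=1/(P(P+1))$, we get
\[
d_j-\theta j\le-1-\frac1P+\frac{j}{P(P+1)}\le-1.
\]

For (3), put $w_j=1+j(s-a)$. If $j\in\CR$ then $j\le P$, so $\Real w_j\ge1-\frac1{P+1}+\varepsilon\ge\frac12+\varepsilon$. By (1) and (2),
\[
\widehat f_v(x;s)=1+\sum_{j\in\CR}\rho_{x,j}(\Frob_v)\,q_v^{-w_j}+O(q_v^{-1-\varepsilon}).
\]
The product of the Euler factors $L_v(\rho_{x,j},w_j)$ has the same expansion.
\end{proof}

Taking $x=0$ and $s=a$ shows that the product defining $\tau$ converges absolutely. It also shows that
\begin{equation}\label{eq:tau}
\tau_v\{\ff_v>0\}\ll q_v^{-1},\qquad\sum_v\tau_v\bigl\{\ff_v\notin\CR\cup\{0\}\bigr\}<\infty.
\end{equation}
By the Borel--Cantelli lemma, $\tau$-almost every point has $\ff_v\in\CR\cup\{0\}$ for almost all $v$. At such a point, almost all factors of $\psi_\beta$ equal $1$ when $\beta\in\BB$.

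\section{Global Fourier transforms and Poisson summation}\label{sec:global}
\subsection{Global duality}
Let $\Sha^i(N)$ denote the kernel of $H^i(k,N)\to\prod_vH^i(k_v,N)$. Let $\Sigma\subseteq H^1(\AS,G)$ and $\Sigma'\subseteq H^1(\AS,H)$ be the images of $H^1(k,G)$ and $H^1(k,H)$. We use the following parts of Poitou--Tate duality for finite commutative group schemes, due in this generality to Gonz\'alez-Avil\'es \cite[\S4]{GA} and \v{C}esnavi\v{c}ius \cite[\S\S4--5]{CesPT}.
\begin{itemize}
\item The groups $\Sha^1(G)$ and $\Sha^1(H)$ are finite, and $\Sha^2(G)$ is dual to $\Sha^1(H)$.
\item The subgroups $\Sigma$ and $\Sigma'$ are discrete, and are exact annihilators of each other.
\end{itemize}
In particular $H^1(\AS,G)/\Sigma$ is compact. Let $\kappa$ be its volume for the quotient of $\mu$ by the counting measure.

We compute $\kappa$ by comparing Tamagawa numbers along an isogeny, in the manner of Ono. Let $D$ be a smooth connected commutative affine $k$-group, and put $X^*(D)=\Hom_k(D,\Gm)$. Taking logarithms of idelic norms gives a map
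\[
\ell_D\colon D(\AS)/D(k)\to\Hom(X^*(D),\RR),
\]
whose kernel is compact and whose image is a lattice. Normalise the measure on the target so that $\Hom(X^*(D),\Z)$ has covolume one. The Tamagawa number $\Tam(D)$ of \cite[Ch.~I]{Oesterle} is the \emph{density} of the Tamagawa measure with respect to $\ell_D$. By this we mean the limit of $\operatorname{vol}(\ell_D^{-1}\mathcal B)/\operatorname{vol}(\mathcal B)$ over large balls $\mathcal B$. Rosengarten \cite[Thm.~1.1]{Rosengarten} proved that
\begin{equation}\label{eq:Rosengarten}
\Tam(D)=|\Ext^1(D,\Gm)|/|\Sha^1(D)|,
\end{equation}
where $\Ext^1(D,\Gm)$ is naturally a subgroup of $\Pic D$.

\begin{lemma}\label{lem:covolume}
We have $\displaystyle\kappa=\frac{|\Sha^1(G)|\,|H(k)|}{|\Sha^1(H)|\,|G(k)|}$.
\end{lemma}
\begin{proof}
By \eqref{eq:H1}, we have $H^1(\AS,G)=B(\AS)/\phi A(\AS)$. The isogenous groups $A$ and $B$ have the same dimension and the same rational representation of $\Gamma_k$ on characters. Their Tamagawa measures therefore involve the same convergence and normalising factors. Hence $\mu$ is the quotient of the Tamagawa measure of $B(\AS)$ by the push-forward of that of $A(\AS)$.

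Give discrete groups the counting measure, and put $I=\phi A(\AS)/(\phi A(\AS)\cap B(k))$. We have an exact sequence with compatible measures
\[
0\to I\to B(\AS)/B(k)\to H^1(\AS,G)/\Sigma\to0.
\]
The last group is compact. So, by Fubini's theorem, $I$ has density $\Tam(B)/\kappa$ with respect to $\ell_B$.

The map $A(k)\to\phi A(\AS)\cap B(k)$ has kernel $G(k)$ and cokernel $\Sha^1(G)$. Thus the surjection $A(\AS)/A(k)\to I$ pushes the Tamagawa measure forward to $|\Sha^1(G)|/|G(k)|$ times the measure of $I$. Moreover, $\ell_B\circ\phi$ is $\ell_A$ followed by a linear map of determinant $\pm\delta$, where $\delta=[X^*(A):X^*(B)]$. Comparing densities gives
\begin{equation}\label{eq:densities}
\frac{\Tam(A)}{\delta}=\frac{|\Sha^1(G)|}{|G(k)|}\cdot\frac{\Tam(B)}{\kappa}.
\end{equation}

Since $\Pic A=0$ and $H^1(k,A)=0$, formula \eqref{eq:Rosengarten} gives $\Tam(A)=1$. The exact sequence
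\[
0\to X^*(B)\to X^*(A)\to H(k)\to\Ext^1(B,\Gm)\to\Ext^1(A,\Gm)=0
\]
gives $\delta\,|\Ext^1(B,\Gm)|=|H(k)|$.

For $K=k$ or $k_v$, the group $H^2(K,A)$ is the Brauer group of the Artinian ring $\OO(H)\otimes_kK$. This is the product of the Brauer groups of its residue fields, so $\Sha^2(A)=0$ by the Brauer--Hasse--Noether theorem. As $H^1(K,B)$ is the kernel of $H^2(K,G)\to H^2(K,A)$, we deduce that $\Sha^1(B)\cong\Sha^2(G)$. Hence $\delta\Tam(B)=|H(k)|/|\Sha^1(H)|$, and the lemma follows from \eqref{eq:densities}.
\end{proof}

\subsection{Poisson summation}
Let $K\subseteq H^1(\AS,G)$ be a compact open subgroup. Its annihilator $K^\perp$ is also compact and open. So the preimages $\Sel(K)\subseteq H^1(k,G)$ and $\Sel(K^\perp)\subseteq H^1(k,H)$ of these two groups are finite.

\begin{proposition}\label{prop:Poisson}
Let $f$ be an integrable $K$-invariant function on $H^1(\AS,G)$, and put $\widehat f(x)=\int f(\xi)\langle\xi,x\rangle\,d\mu(\xi)$. Then
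\[
\sum_{\chi\in H^1(k,G)}f(\chi)=\frac{|G(k)|}{|H(k)|}\sum_{x\in\Sel(K^\perp)}\widehat f(x).
\]
\end{proposition}
\begin{proof}
The group $H^1(\AS,G)/(\Sigma+K)$ is dual to $\Sigma'\cap K^\perp$. So the number of $\chi\in H^1(k,G)$ which map into a coset $\xi+K$ is
\[
\frac{|\Sel(K)|}{|\Sel(K^\perp)|}\sum_{x\in\Sel(K^\perp)}\langle\xi,x\rangle.
\]
Multiplying by $f(\xi)$ and summing over cosets gives the formula, with the constant $C=|\Sel(K)|/(|\Sel(K^\perp)|\,\mu(K))$ in front of the sum. On the other hand,
\[
\kappa=|\Sigma'\cap K^\perp|\,\frac{\mu(K)}{|\Sigma\cap K|}=\frac{|\Sha^1(G)|}{C\,|\Sha^1(H)|}.
\]
By Lemma~\ref{lem:covolume}, $C=|G(k)|/|H(k)|$.
\end{proof}

Let $W$ be elementary. The function $\mathbf 1_W\Phi^{-s}$ on $H^1(\AS,G)$ is invariant under a compact open subgroup $K$ which is independent of $s$. It is integrable for $\Real s>a$, by Proposition~\ref{prop:localFT}. In this region, with $u=q^{-s}$ and $\widehat f(x;s)=\prod_v\widehat f_v(x;s)$, we obtain
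\begin{equation}\label{eq:series}
F_W(u):=\sum_{M\ge0}N(k,G,W,q^M)\,u^M=\frac{|G(k)|}{|H(k)|}\sum_{x\in\Sel(K^\perp)}\widehat f(x;s).
\end{equation}

\subsection{Analytic continuation of the global Fourier transforms}
Write $m(\rho)$ for the mean over $\Gamma_k$ of a locally constant function $\rho$.

\begin{proposition}\label{prop:continuation}
As a function of $u$, the product $\widehat f(x;s)$ extends meromorphically to $|u|<q^{-\theta}$. It has finitely many poles there, each of the form $u=zq^{-a}$ for a root of unity $z$. The order of such a pole is at most $\sum_{j\in\CR}m(z^{j\deg}\rho_{x,j})$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:localFT}(3), $\widehat f(x;s)$ is the product of $\prod_{j\in\CR}L(\rho_{x,j},w_j)$ and a function of $u$ which is holomorphic for $\Real s>\theta$. Here $w_j=1+j(s-a)$ has real part greater than $1/2$. Each $L(\rho_{x,j},w)$ is a product of zeta functions $\zeta_E(w)$ of finite separable extensions $E/k$, divided by $\zeta_k(w)$ if $j=1$.

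Suppose that $E$ has constant field $\F_{q^n}$. By Weil's theorem, $\zeta_E(w)$ has no zeros in $\Real w>1/2$. Its poles there are simple, and occur where $q^{n(1-w)}=1$. At $u=zq^{-a}$ we have $q^{1-w_j}=z^j$. So $\zeta_E(w_j)$ has a pole there if and only if $z^{jn}=1$, that is, if and only if $z$ is a root of unity and the character $z^{j\deg}$ is trivial on $\Gamma_E$. By Frobenius reciprocity, the order of the pole is $m(z^{j\deg}\operatorname{Ind}_{\Gamma_E}^{\Gamma_k}1)$. Summing over the factors gives the result.
\end{proof}

\begin{lemma}\label{lem:B}
For $x\in H^1(k,H)$ and a root of unity $z$, we have $\sum_{j\in\CR}m(z^{j\deg}\rho_{x,j})\le b$, with equality if and only if $(x,z)\in\BB$. The group $\BB$ is finite, and $(x,1)\in\BB$ if and only if $x\in\Sha^1_\omega(H)$. Finally, $b\ge1$.
\end{lemma}
\begin{proof}
Let $j\in\CR$. The integral in Proposition~\ref{prop:localFT}(1) is bounded in absolute value by the same integral for $x=0$. By Chebotarev's theorem, $|\rho_{x,j}|\le\rho_j$. Since $m(\rho_j)=b_j$, the inequality follows, and equality holds if and only if
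\begin{equation}\label{eq:pointwise}
z^{j\deg}\rho_{x,j}=\rho_j\qquad\text{for all }j\in\CR.
\end{equation}
If $\beta=(x,z)\in\BB$, then Proposition~\ref{prop:localFT}(1) and Chebotarev's theorem give \eqref{eq:pointwise}.

Conversely, assume \eqref{eq:pointwise} and let $j\in\CR$. We must show that $\psi_{\beta,v}=1$ on $\{\ff_v=j\}$ for almost all $v$. If $j=1$, then Proposition~\ref{prop:localFT}(1) has no error term. It says that the integral of $\psi_{\beta,v}$ over the open set $\{\ff_v=1\}$ equals the measure of this set. As $\psi_{\beta,v}$ is continuous of absolute value one, it equals $1$ there.

If $j\ge2$, then $P\ge2$, and the identity components give $\rho_j\ge1$ and $\rho_P\ge1$. Now $P\in\CR$ by Proposition~\ref{prop:dimension}, so \eqref{eq:pointwise} shows that $\rho_{x,P}$ never vanishes. By Lemma~\ref{lem:Sha}, $x_v=0$ for almost all $v$. Also $\rho_{x,j}\ge0$, so \eqref{eq:pointwise} forces $z^j=1$. Hence $\psi_{\beta,v}=1$ on $\{\ff_v=j\}$ for almost all $v$, as required.

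Clearly $\Sha^1_\omega(H)\times\{1\}\subseteq\BB$. If $(x,1)\in\BB$, then $\rho_{x,P}=\rho_P$, and Lemma~\ref{lem:Sha} gives $x\in\Sha^1_\omega(H)$.

The character $\rho_P$ is positive on an open subgroup of $\Gamma_k$. This is clear if $e\ge1$, and if $e=0$ it holds because $H$ is \'etale and non-zero. Thus $b\ge b_P\ge1$. As $\rho_{x,P}$ is real, \eqref{eq:pointwise} gives $z^{2P\deg}=1$ on that subgroup. This bounds the order of $z$, so $\BB$ is finite by Lemma~\ref{lem:Sha}.
\end{proof}

\section{Calculation of the leading constant}\label{sec:constant}
\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:series}, Proposition~\ref{prop:continuation} and Lemma~\ref{lem:B}, the series $F_W(u)$ is meromorphic for $|u|<q^{-\theta}$. It has finitely many poles there, of order at most $b$, at points $zq^{-a}$ with $z$ a root of unity. Subtract the principal parts, and apply Cauchy's estimate on the circle $|u|=q^{-\theta-\varepsilon}$. This gives the expansion in the theorem. Since $1-q^{a-s}\sim(s-a)\log q$ as $s\to a$, the leading coefficient is
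\begin{equation}\label{eq:leading}
c_{b-1}(M)=\frac{(\log q)^b}{(b-1)!}\sum_zz^{-M}\lim_{s\to a}(s-a)^bF_W(zq^{-s}).
\end{equation}

Insert \eqref{eq:series}. By Lemma~\ref{lem:B}, only the pairs $\beta=(x,z)\in\BB$ contribute. We may sum over all of $\BB$, because $\widehat f(x;s)=0$ for $x\notin\Sel(K^\perp)$. Replacing $u$ by $zu$ turns $\widehat f_v(x;s)$ into
\[
I_{\beta,v}(s)=\int_{W_v}\psi_{\beta,v}\,\Phi_v^{-s}\,d\mu_v.
\]
Fix $0<\varepsilon<a-\theta$. By the definition of $\BB$ and Proposition~\ref{prop:localFT}(2), we have $I_{\beta,v}(s)=\widehat f_v(0;s)+O(q_v^{-1-\varepsilon})$ near $s=a$. Put $\Theta(s)=\prod_{j\in\CR}L(\rho_j,1+j(s-a))$, with Euler factors $\Theta_v(s)$. By Proposition~\ref{prop:localFT}(3), the product $\prod_vI_{\beta,v}(s)/\Theta_v(s)$ converges uniformly near $s=a$. Moreover,
\[
\Theta_v(a)=L_v(1),\qquad\lim_{s\to a}(s-a)^b\,\Theta(s)=L^*(1)\prod_{j\in\CR}j^{-b_j}.
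\]
Using dominated convergence for the second equality, we obtain
\begin{align*}
\lim_{s\to a}(s-a)^b\prod_vI_{\beta,v}(s)&=\Bigl(\prod_{j\in\CR}j^{-b_j}\Bigr)L^*(1)\prod_vL_v(1)^{-1}\int_{W_v}\psi_{\beta,v}\,d\tau_v\\
&=\Bigl(\prod_{j\in\CR}j^{-b_j}\Bigr)\int_W\psi_\beta\,d\tau.
\end{align*}
For $\tau$-almost every $\xi$, the map $\beta\mapsto z^{-M}\psi_\beta(\xi)$ is a character of $\BB$. It is trivial exactly when $\xi\in\Omega_M$. Hence
\[
\sum_{\beta=(x,z)\in\BB}z^{-M}\int_W\psi_\beta\,d\tau=|\BB|\,\tau(W\cap\Omega_M),
\]
and \eqref{eq:leading} becomes \eqref{eq:constant}.\qed

\subsection{Proof of Theorem~\ref{thm:easy}}
Suppose that some $\chi\in H^1(k,G)$ lies in $W$ and has $\Phi(\chi)=q^M$. By Theorem~\ref{thm:main}, it suffices to show that $\tau(W\cap\Omega_M)>0$. Global reciprocity gives $\psi_\beta(\chi)=z^M$ for every $\beta=(x,z)\in\BB$.

Choose a finite set of places $T$ such that, for $v\notin T$, we have $W_v=H^1(k_v,G)$ and $\ff_v(\chi_v)=0$, and $\psi_{\beta,v}=1$ on $\{\ff_v\in\CR\cup\{0\}\}$ for all $\beta\in\BB$. For $v\notin T$, let $E_v=\{\ff_v\in\CR\cup\{0\}\}$. For $v\in T$, let $E_v\subseteq W_v$ be an open neighbourhood of $\chi_v$ on which every $\psi_{\beta,v}$ is constant. Then $\prod_vE_v$ lies in $W\cap\Omega_M$, and it has positive measure by \eqref{eq:tau}.\qed

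\section{Equidistribution for $BG$}\label{sec:ED}
\subsection{Proof of Theorem~\ref{thm:ED}}
Let $M$ tend to infinity in a fixed class modulo $\gamma$. Then $c(W):=c(k,G,W,M)$ is a finite measure, bounded by a multiple of $\tau$. Put $\nu_M(W)=N(k,G,W,q^M)/(M^{b-1}q^{aM})$. By Theorem~\ref{thm:main}, $\nu_M(W)\to c(W)$ for elementary $W$.

Case (1) is the usual approximation argument, as in \cite[\S6]{He}. An open set $O$ is a countable increasing union of finite disjoint unions of elementary sets. So $\liminf\nu_M(O)\ge c(O)$. Apply this to the interiors of $W$ and of its complement, whose measures add up to that of the whole space.

In case (2), for a finite set of places $T$, let $W^T$ be the elementary set which imposes $W_v$ only for $v\in T$. As $T$ grows, $W^T$ decreases to $W$. So $\limsup\nu_M(W)\le c(W)$, and we may assume that $\tau(W)>0$. By \eqref{eq:tau}, the complements $W_v^c$ then satisfy $\sum_v\tau_v(W_v^c)<\infty$. We claim that
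\begin{equation}\label{eq:tail}
\nu_M\{\xi:\xi_w\notin W_w\}\ll\tau_w(W_w^c)
\end{equation}
for almost all places $w$, uniformly in $w$ and $M\ge1$. Granting this, we have
\[
\nu_M(W)\ge\nu_M(W^T)-O\Bigl(\sum_{w\notin T}\tau_w(W_w^c)\Bigr)
\]
for large $T$, and so $\liminf\nu_M(W)\ge c(W)$.

To prove \eqref{eq:tail}, fix a compact open subgroup $K=\prod_vK_v$ under which $\Phi$ is invariant, with $K_v=H^1(\OO_v,G)$ for $v\notin S_0$. At most $|\Sel(K)|$ global classes map into each coset of $K$. Let $h(m)$ be the $\mu$-measure of the set $\{\Phi=q^m\}$ in $H^1(\AS,G)$. The series $\sum_mh(m)u^m$ is $\widehat f(0;s)$ with no local conditions. So $h(m)\ll(m+1)^{b-1}q^{am}$ for $m\ge0$, by Proposition~\ref{prop:continuation} and Lemma~\ref{lem:B}.

For almost all $w$, the set $W_w^c$ is $K_w$-invariant and $\mu_w(K_w)=1$. The number of $\chi\in H^1(k,G)$ with $\Phi(\chi)=q^M$ and $\chi_w\notin W_w$ is then at most
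\[
\frac{|\Sel(K)|}{\mu(K)}\sum_{j\ge0}\mu_w\bigl(W_w^c\cap\{\ff_w=j\}\bigr)\,h(M-j\deg w)\ll\tau_w(W_w^c)\,M^{b-1}q^{aM}.
\]
This proves \eqref{eq:tail}.\qed

\subsection{Proof of Corollary~\ref{cor:etale}}
Over $k^s$, the group $H$ is a product of groups $\mu_n$. Hence $Z_H=(pH)^{(p)}$, and $H'=pH$ by \eqref{eq:functor}. It follows that $r_i=\#\{l:e_l>i\}$, $e=e_1$ and $\lambda=\sum_l(1-p^{-e_l})$.

Taylor expansion extends uniquely to $k^s$, so $J_j(H)(\bar k)=\Hom(G(k^s),(\bar k[\pi]/\pi^j)^*)$. This group surjects onto $H(\bar k)=H(k^s)$, and the kernel is an affine space of dimension $d_j=\sum_l(j-\lceil j/p^{e_l}\rceil)$. Thus $b_1=\nu-1$, and $b_j=\nu$ for $j\ge2$. For $1\le j\le P$ we have
\[
aj-1-d_j=\sum_{l\ge2}\bigl(\lceil j/p^{e_l}\rceil-j/p^{e_l}\bigr),
\]
which vanishes if and only if $p^{e_2}\mid j$. This determines $\CR$ and $b$.

Now let $G$ be constant, and let $G_1\ne0$ be a proper subgroup. By \eqref{eq:tau}, the proportion of the mass of $\tau_v$ carried by $H^1(k_v,G_1)$ tends to $|G_1|/|G|<1$. So the closed set $\prod_vH^1(k_v,G_1)$ has measure zero. By Theorem~\ref{thm:ED}, only $o(M^{b-1}q^{aM})$ homomorphisms with $\Phi=q^M$ land in $G_1$. Hence restricting to surjections does not affect the leading coefficient.

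For the error term, use M\"obius inversion over the subgroups $G_1$, and apply Theorem~\ref{thm:main} to each of them. We have $e(G_1)\le e$, and $a(G_1)\le a$ by Theorem~\ref{thm:easy}. If $a(G_1)=a$, then $\theta(G_1)\le\theta$. Otherwise $a(G_1)\le a-1/P<\theta$, as both exponents lie in $P^{-1}\Z$, and the contribution of $G_1$ is absorbed by the error term.\qed

\subsection{Non-reduced examples}
\begin{example}
Let $E/k$ be an elliptic curve whose $j$-invariant is not in $k^p$, so that $E[p](k^s)=0$. Let $G=E[p]\cong H$. Here $r_0=1$ and $Z_H$ is \'etale, so $e=1$ and $a=1$.

The identity component of $H$ is $\Spec k[y]/(y^p)$. For $j\le p$, its jets form an affine space of dimension $j-1$. Hence $\CR=\{1,\dots,p\}$. Each other component of $H_{k^s}$ has the form $y^p=g$ with $dg/dt\ne0$, and so has no jets for $j\ge2$. Therefore $b=p-1+\nu'$, where $\nu'$ is the number of Galois orbits on the non-zero points of $E[p](\bar k)$. By contrast, the group $\mu_p\times\Z/p$, which is isomorphic to $G$ over $\bar k$, has $b=p^2-1$.
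\end{example}

\begin{example}\label{ex:sharp}
Let $G$ be the Cartier dual of the group $H\subseteq\mathbb G_a^p$ defined by
\[
y_0^p+ty_1^p+\dots+t^{p-1}y_{p-1}^p=0,\qquad y_1^{p^2}=\dots=y_{p-1}^{p^2}=0,
\]
and impose no local conditions. Then $r_0=p$ and $H'=0$, so $e=1$ and $\lambda=p-1$. We show that $F_W$ has a pole at $s=\theta$.

For almost all $v$, the map $(y_i)\mapsto\sum t^iy_i^p$ is an isomorphism of compact groups $\OO_v^{\oplus p}\to\OO_v$. For $j\ge p$, the first equation modulo $\mm_v^j$ forces $y_i\in\mm_v^{\lfloor j/p\rfloor}$, which implies the others. Hence
\[
n_{v,j}(H)=q_v^{p(j-1)}\quad(1\le j<p),\qquad n_{v,j}(H)=q_v^{\lambda j}\quad(j\ge p).
\]
Put $w=s-\lambda$. By \eqref{eq:FT},
\[
\widehat f_v(0;s)=\bigl(1-q_v^{-\lambda-w}\bigr)\Bigl(1+\sum_{1\le j<p}q_v^{j-p-jw}+\sum_{j\ge p}q_v^{-jw}\Bigr).
\]
So $\widehat f(0;s)=\zeta_k(pw)\,\zeta_k((p+1)w)\,D(w)$, where $D$ is an Euler product which converges absolutely for $\Real w>1/(p+2)$ and is positive for real $w$ in this range. As $\zeta_k(p/(p+1))\ne0$, there is a pole at $w=1/(p+1)$.

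If $X$ is a non-trivial $H$-torsor, then $X'$ is empty by Lemma~\ref{lem:root}. By Proposition~\ref{prop:recursion}, $n_{v,j}(X)=0$ for almost all $v$ and all $j\ge p$. So the other terms of \eqref{eq:series} are holomorphic for $\Real w>0$, and the pole survives in $F_W$. For this $G$, Theorem~\ref{thm:main} therefore fails if $\theta$ is replaced by any smaller number.
\end{example}

\end{document}
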